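# Quadratic Volume Preserving Maps in Dimensions up to Seven

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find a normal form for all quadratic volume preserving maps of $\mathbb R^n$ with $n\le7$, with no assumption on the degree of the inverse. Up to an affine factor, every such map fixes a linear coordinate. After variables are added, it is a composition of an affine map and quadratic shears. This settles the quadratic homogeneous dependence problem in dimensions six and seven, the first two open cases. Equivalently, commutative Engel algebras of dimension at most seven are solvable in characteristic zero.

**AMS classification scheme numbers:** 14R10, 14R15, 17A30, 37C05

## 1 Introduction

Quadratic maps are the simplest nonlinear models of conservative dynamics, and their study usually begins with a normal form. Hénon [1] gave one for the plane, and Moser [2] for symplectic maps. Lomelí and Meiss [3] treated volume preserving maps $f$. They wrote $f=T\circ S$, where $T$ is affine and $S(x)=x+Q(x)$ with $Q$ homogeneous quadratic. When $n=3$ and $f^{-1}$ is also quadratic, they proved that $S$ is a shear
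$$x\mapsto x+\tfrac12(x^TPx)\,v,\qquad P=P^T,\quad Pv=0, \tag{1}$$
and they asked about higher dimensions. Dimension four was treated, under the same hypothesis on the inverse, in [4].

The problem is harder without that hypothesis. Quadratic automorphisms of $\mathbb C^3$ were classified in [5]. Meisters and Olech [6] showed that $S$ is triangular in suitable linear coordinates when $n\le4$, and that this fails for $n=5$. The five dimensional maps were classified by de Bondt [7] and Sun [8]. In all these cases $S$ fixes a linear coordinate. Whether it must do so is a question that goes back to Rusek [9].

**Problem 1.1 (Quadratic dependence problem).** *Suppose that $x+Q(x)$ preserves volume. Are the components of $Q$ linearly dependent?*

The answer is yes for $n\le5$. It is also yes when $DQ$ has rank at most four, by a computer assisted theorem of de Bondt [10]. Naurazbekova and Umirbaev [11] recently showed that it is no for every $n\ge15$. Their account of earlier work records no other dimension in which the answer is known.

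Problem 1.1 can also be put in terms of algebras. The polarization of $Q$ is a commutative product whose multiplication operators are nilpotent, that is, an Engel algebra, and the problem asks whether such algebras are solvable [12]. Solvability was known up to dimension seven when every element generates a nilpotent subalgebra [13], and up to dimension nine when the algebra is moreover power-associative [14]. Neither condition follows from preservation of volume.

In this paper we prove that the answer is yes for $n=6$ and $n=7$. It follows that for $n\le7$ there are linear coordinates in which
$$S_i(x)=x_i+\sum_{j<i}x_j\,\ell_{ij}(x),\qquad i=1,\dots,n, \tag{2}$$
with linear forms $\ell_{ij}$. We also show that, after variables are added, $f$ is a composition of an affine map and shears (1). Rusek conjectured that every quadratic automorphism is tame, and this proves the stable form of his conjecture for $n\le7$. Both conclusions hold in any dimension if $DQ$ is block triangular with blocks of size at most seven.

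The proof uses neither a computer nor the earlier classifications. We first find a direction along which $S$ is affine and $DQ$ varies with small rank. In a minimal counterexample, this direction forces certain polynomials of low degree to be functions of at most five components of $S$. We then show that this cannot happen.

## 2 Irreducible Maps

Until theorem 4.2 we work on $V=\mathbb C^n$. As in [3], a map is in *standard form* if
$$S(x)=x+Q(x),\qquad Q(x)=\tfrac12M(x)x,$$
where $M$ is linear in $x$ and $M(x)y=M(y)x$. Thus $DS=I+M$. We always assume that $\det DS=1$. This is equivalent to $M(x)^n=0$, and it implies that $S$ has a polynomial inverse [3, lemma 2.1], [15].

We abbreviate $xy=M(x)y$, so that $x^2=2Q(x)$. For a covector $\ell\in V^*$ put $Q_\ell=\ell\circ Q$ and $S_\ell=\ell\circ S$. Since $dS_\ell=\ell(I+M)$,
$$S_\ell\ \text{ has no critical point when }\ell\ne0. \tag{3}$$

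**Definition 2.1.** A subspace $W\subset V$ is *invariant* if $M(x)W\subset W$ for all $x$. The map $S$ is *irreducible* if $M\neq0$ and the only invariant subspaces are $0$ and $V$.

**Lemma 2.1.** *Let $S$ be irreducible.*

*i) The squares $x^2$ span $V$, so $\ell\mapsto Q_\ell$ is injective. Also $M(y)\neq0$ for $y\neq0$.*

*ii) Let $W\subset V^*$ be a subspace such that $Q_\ell$ is a polynomial in the forms of $W$ for every $\ell\in W$. Then $W=0$ or $W=V^*$.*

*iii) No nonzero covector $w(x)$, homogeneous of degree $0$ or $1$, satisfies $w(x)M(x)=0$.*

*Proof:* The span of the squares and the space $\{y:M(y)=0\}$ are invariant, which gives i). In ii), the annihilator of $W$ is invariant.

The constant case of iii) is i). If $w$ is linear, the trilinear form $w(x)(yz)$ is skew in $x,y$ and symmetric in $y,z$. It therefore vanishes, and $w=0$ by i). ∎

The next lemma holds in every dimension and does not need irreducibility. It starts from a standard differentiation argument for spaces of singular matrices (compare [10, 16]). The use of (3) improves the resulting bound by the amount we need.

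**Lemma 2.2.** *If $n\ge2$, there is a vector $y\neq0$ with $y^2=0$ and $\operatorname{rank}M(y)\le (n-2)/2$.*

*Proof:* For $\ell\in V^*$ define the symmetric map $P_\ell:V\to V^*$ by $P_\ell x=\ell M(x)$. If $\ell\ne0$, then (3) says that $\ell$ is not in the image of $P_\ell$. By symmetry,
$$\ell\ \text{ does not vanish on }\ker P_\ell. \tag{4}$$
In particular $\det P_\ell\equiv0$. So there is a nonzero homogeneous polynomial map $k:V^*\to V$, with coprime components, such that $P_\ell k(\ell)=0$. Differentiation in the direction $\ell'$ gives
$$P_\ell\big(Dk(\ell)\ell'\big)=-\ell'M(k(\ell)). \tag{5}$$
Evaluating both sides on $k(\ell)$ shows that $k(\ell)^2=0$. Differentiating this identity shows that the image of $Dk(\ell)$ lies in $\ker M(k(\ell))$.

The zero set of $\ell(k(\ell))$ has codimension at most one, and that of $k$ has codimension at least two. Hence we can choose $\ell\neq0$ such that $y=k(\ell)$ is nonzero and $\ell(y)=0$. Let $d=\operatorname{rank}M(y)$, and restrict $P_\ell$ to $\ker M(y)$.

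By (5), the image of this restriction contains the row space of $M(y)$, so its rank is at least $d$. If $c\in\ker P_\ell$, evaluating (5) on $c$ gives $M(y)c=0$. So the kernel of the restriction is all of $\ker P_\ell$. This contains $y$ and, by (4), a vector on which $\ell\neq0$. Its dimension is therefore at least two, and $n-d\ge d+2$. ∎

## 3 Functions of a Few Components

In this section $S$ is irreducible and $B$ is a subspace with $0\neq B\neq V$. Let $\Lambda\subset V^*$ be the annihilator of $B$, and let $r=\dim\Lambda$. Write $\bar S,\bar Q:V\to V/B$ for the induced maps, and put
$$R=\mathbb C[S_\ell:\ell\in\Lambda]=\{\Phi(\bar S):\Phi\text{ a polynomial on }V/B\}.$$
For $v\in V$ define
$$\partial_vh=dh\,(I+M)^{-1}v .$$
This is the derivative along $v$ in the polynomial coordinates $z=S(x)$. Hence $h\in R$ if and only if $\partial_bh=0$ for all $b\in B$.

We will show that $R$ has few elements of low degree when $r$ is small.

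**Definition 3.1.** A *chain* of length $j$ is a sequence $\theta_1,\dots,\theta_j\in\Lambda\otimes\mathbb C(x)$ with $\theta_1\ne0$, $\theta_1M=0$ and $\theta_{i+1}M=\theta_i$.

**Lemma 3.1.** *Chains have length at most two if $r\le4$, and at most three if $r=5$.*

*Proof:* The members of a chain are independent over $\mathbb C(x)$, and their span $N$ satisfies $NM\subset N$. Since $B$ is not invariant, there is a vector $b\in B$ such that $u(x)=M(x)b$ does not always lie in $B$. Every $\theta\in N$ satisfies $\theta(u)=(\theta M)(b)=0$. Hence $j\le r-1$.

It remains to exclude $j=r-1$ when $j$ is $3$ or $4$. In that case
$$N=\{\theta\in\Lambda\otimes\mathbb C(x):\theta(u)=0\}.$$
The spaces $N_i=\{\theta\in N:\theta M^i=0\}$ have dimension $i$. On a general line of $\mathbb P(V)$ they define subbundles of $\Lambda\otimes\mathcal O$. Write $N_i/N_{i-1}=\mathcal O(-a_i)$.

The bundle $N$ is the kernel of a nonzero map $\Lambda\otimes\mathcal O\to\mathcal O(1)$, so $\sum a_i\le1$. Multiplication by $M$ induces nonzero maps $\mathcal O(-a_{i+1})\to\mathcal O(1-a_i)$, so $a_{i+1}\ge a_i-1$. Therefore
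$$ja_1-\tfrac12j(j-1)\le1 .$$
For $j=3$ or $4$ this gives $a_1\le1$.

Let $w$ be a homogeneous generator of $N_1$ with coprime polynomial components. It has no zero on a general line, so $\deg w=a_1\le 1$. This contradicts lemma 2.1 iii). ∎

**Lemma 3.2.** *If $r\le5$, then $R$ contains no nonzero linear form.*

*Proof:* Suppose that $a\in R$ is a nonzero linear form. Separating degrees in $\partial_ba=0$ gives $aM^kb=0$ for all $k\ge0$ and $b\in B$. The nonzero covectors $aM^k$, read backwards, form a chain. Hence $aM^3=0$.

Put $C(x,v)=a(xv)$. This is a nonzero symmetric form whose kernel contains $B$, so its rank is at most five. We first prove that
$$C(x,x^2)=0,\qquad C(x^2,x^2)=0. \tag{6}$$

Let $w(x,x)=aM(x)^2$, and let $w(x,z)$ be its polarization. We have $w(x,x)(xz)=0$. Differentiating in $x$ along $z$ gives
$$w(x,x)(z^2)=-2w(x,z)(xz),$$
and the right side is symmetric in $x,z$. Since the squares span $V$, there is a well defined symmetric form $\Gamma$ with
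$$\Gamma(x^2,v)=w(x,x)(v)=C(x,xv). \tag{7}$$

Polarization gives $2\Gamma(pq,v)=C(p,qv)+C(q,pv)$. Combining three such identities, we find
$$(C+2\Gamma)(p,qv)=\Gamma(pq,v)+\Gamma(pv,q)+\Gamma(qv,p).$$
The right side is symmetric in $p,q,v$, so the kernel of $C+2\Gamma$ is invariant. This kernel contains $B$, because $aMb=aM^2b=0$ for $b\in B$. Thus $C=-2\Gamma$. Now take $v=x$ and $v=x^2$ in (7), and use $w(x,x)(x^2)=0$. This proves (6).

The space $\ker C$ is nonzero and proper, so it is not invariant. Choose $b\in\ker C$ such that $\omega(x,v)=C(x,bv)$ is not zero. Differentiating the first identity of (6) along $b$ shows that $\omega$ is skew. In particular $C(x,b^2)=-\omega(b,x)=0$. Differentiating the second identity once and then twice along $b$ gives
$$C(x^2,bx)=0,\qquad C(bx,bx)=0 .$$

So the image of $M(b)$ in $V/\ker C$ is totally isotropic, and its dimension is at most two. Thus $\omega=p\wedge q$ for independent linear forms $p,q$. The identity $\omega(x^2,x)=0$ reads $qQ_p=pQ_q$. Hence $Q_p=pm$ for a linear form $m$, which is nonzero by lemma 2.1 i). But then $S_p=p(1+m)$ has a critical point, contrary to (3). ∎

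We next consider quadratic relations among the components of $\bar Q$. We regard forms on $V/B$ as forms on $V$.

**Lemma 3.3.** *Let $r\le4$, and let $C\ne0$ be a symmetric form on $V/B$ with $C(Q,Q)=0$. Then $C(x,Q)$ is not of the form $\pi Q_\ell$ with $\pi\in V^*$ and $\ell\in\Lambda$. In particular it is not zero.*

*Proof:* Let $L\subset\Lambda$ be the space of forms $C(v,\cdot)$, and let $\rho=\dim L$. By lemma 2.1 i), $C$ is not a product of linear forms, so $\rho$ is $3$ or $4$. Choose a basis $X_i$ of $L$ in which $C$ is $X_1X_3-X_2^2$ or $X_1X_4-X_2X_3$.

The quadrics $Q_i=Q_{X_i}$ are linearly independent. By unique factorization they are
$$(a^2,ab,b^2)\quad\text{or}\quad(ac,ad,bc,bd)$$
for some linear forms $a,b,c,d$. Let $W$ be the span of the forms that occur. By lemma 2.1 ii), $W\not\subset L$.

Suppose that $C(x,Q)=\pi Q_\ell$. If $\pi=0$ we may take $\ell=0$. There are two cases.

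* **$\ell\in L$.** Write $\ell=C(\zeta,\cdot)$ and $X_i'=X_i-X_i(\zeta)\pi$. Then $C(x-\pi(x)\zeta,Q)=0$. The $Q_i$ are independent and involve only the forms of $W$, so every $X_i'$ lies in $W$. Hence $W$ contains $L_0=\{m\in L:m(\zeta)=0\}$, which has dimension at least $\rho-1$.

  Since $W\not\subset L$, we get $\dim W\ge\rho$. So $\rho=4$, the forms $a,b,c,d$ are independent, and
  $$X_1'bd-X_2'bc-X_3'ad+X_4'ac=0 .$$
  Comparing coefficients, there are constants $\alpha,\beta,\gamma,\delta$ with
  $$(X_1',X_2',X_3',X_4')=(\gamma a+\alpha c,\ \delta a+\alpha d,\ \gamma b+\beta c,\ \delta b+\beta d).$$
  Up to an additive constant, each $X_i'+Q_i$ is thus the product of $a+\alpha$ or $b+\beta$ with $c+\gamma$ or $d+\delta$. For $m\in L_0$, the function $S_m$ is a linear combination of the $X_i'+Q_i$. It is critical where all four factors vanish, contrary to (3).

* **$\ell\notin L$ and $\pi\ne0$.** Then $\rho=3$ and
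  $$2\pi Q_\ell=X_1b^2-2X_2ab+X_3a^2 .$$
  Complete $a,b$ to a system of coordinates. The right side has degree at most one in the other coordinates. If $\pi\notin W$, it follows that $Q_\ell$ is a form in $a,b$. Then $\ell\in L$ by lemma 2.1 i), which is excluded.

  So $\pi\in W$. After changing the bases of $W$ and $L$, we may assume that $\pi$ is a multiple of $a$. Then $a$ divides $X_1b^2$, so $X_1=\lambda a$. Now $S_{X_1}=\lambda a+a^2$ has a critical point, contrary to (3). ∎

The degree estimate in the next proof is in the spirit of the Shestakov–Umirbaev inequality (see [17]). We derive the case we need from lemma 3.1.

**Lemma 3.4.** *Let $r\le4$, and suppose that $h=\Phi(\bar S)$ has degree at most three. Then $\deg\Phi\le2$. If $\deg\Phi=2$, the leading form $C$ of $\Phi$ satisfies $C(Q,Q)=0$, and $h$ has degree three, with leading form $2C(x,Q)$.*

*Proof:* We first show that differentiating a polynomial $\Psi$ never raises the degree of $\Psi(\bar S)$. Let $g=\Psi(\bar S)$ be nonconstant, and put $\theta=(d\Psi)(\bar S)\in\Lambda\otimes\mathbb C[x]$. Then $\theta(I+M)=dg$. Suppose that $\theta$ has degree $p>\deg g$, and let $\theta_i$ be its homogeneous parts. The terms of degrees $p+1$, $p$ and $p-1$ give
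$$\theta_pM=0,\qquad \theta_{p-1}M=-\theta_p,\qquad\theta_{p-2}M=-\theta_{p-1}.$$
Up to signs this is a chain of length three, which lemma 3.1 forbids.

Let $X$ be the closure of the image of $\bar Q$. It is an irreducible cone that spans $V/B$. If $\dim X\le2$, a general two dimensional subspace of $V$ already has dense image in $X$. That image spans at most three dimensions, so $r\le3$. If $\dim X=1$, then $r=1$. Hence $X$ is either $V/B$ or a hypersurface of degree at least two.

Let $\nu=\deg\Phi$, and let $k$ be the order to which the leading form of $\Phi$ vanishes along $X$. Then $k\le\nu/2$. Some $k$th derivative $\Psi$ of $\Phi$ has degree $\nu-k$ and a leading form that does not vanish on $X$. So $\Psi(\bar S)$ has degree exactly $2(\nu-k)$. By the first paragraph this even number is at most three. Thus $\nu\le2(\nu-k)\le2$.

If $\nu=2$, then $k=1$, which means that $C(Q,Q)=0$. The cubic part of $h$ is $2C(x,Q)$, and it is nonzero by lemma 3.3. ∎

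## 4 Normal Form

**Theorem 4.1.** *No quadratic volume preserving map of $\mathbb C^n$ in standard form is irreducible if $n\le7$.*

*Proof:* Suppose that $S$ is irreducible. Then $n\ge2$. Take $y$ from lemma 2.2. The rank $d$ of $M(y)$ is at most two, and it is not zero by lemma 2.1 i). Write
$$M(y)x=\sum_{i=1}^d\pi_i(x)\tau_i ,$$
with independent forms $\pi_i$ and independent vectors $\tau_i$. Since $y^2=0$, we have $\pi_i(y)=0$.

Let $U$ be the span of the $\tau_i$. Then $y\notin U$, since $M(x)y=y$ would contradict nilpotence. We apply section 3 to $B=\mathbb Cy\oplus U$. Here $r=n-d-1$, so $2\le r\le6-d$.

The identity $(I+M)y=y+\sum\pi_i\tau_i$ gives $dh(y)=\partial_yh+\sum\pi_i\partial_{\tau_i}h$. Therefore
$$h\in R\quad\text{if}\quad dh(y)=0\ \text{ and }\ \partial_{\tau_i}h=0\text{ for all }i. \tag{8}$$

Consider the $d\times d$ matrix $K(x)$ with entries
$$K_{ij}=\partial_{\tau_j}\pi_i=\pi_i(I+M)^{-1}\tau_j .$$
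These are polynomials of degree at most $n-1\le6$. For every $\lambda$,
$$\det(I+\lambda K(x))=\frac{\det(I+M(x)+\lambda M(y))}{\det(I+M(x))}=1,$$
so $K$ is nilpotent. If $K=0$, then $\pi_1\in R$ by (8), contrary to lemma 3.2.

Hence $d=2$ and $r\le4$. Since $K$ has rank one and trace zero,
$$K=\varphi\begin{pmatrix}\kappa_2\\-\kappa_1\end{pmatrix}\begin{pmatrix}\kappa_1&\kappa_2\end{pmatrix}, \tag{9}$$
where $\varphi\neq0$ and $\kappa_1,\kappa_2$ are coprime polynomials. Put
$$\kappa_0=\kappa_1\pi_1+\kappa_2\pi_2 .$$

We claim that $\kappa_0,\kappa_1,\kappa_2\in R$. The first step is the classical description of plane maps with nilpotent Jacobian [18, chapter 7], whose proof we recall.

On a general coset of $U$, the plane map $(\pi_1,\pi_2)\circ S^{-1}$ has Jacobian $K\circ S^{-1}$, so its image lies in a curve. At a general point, the kernel of $K$ equals its image, which is the tangent to that curve. The kernel is therefore constant along the level curves, and these are unions of lines. Lines in different level sets cannot meet, so they are parallel. Thus $[\kappa_1:\kappa_2]$ is constant on the coset.

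Consequently $\kappa_2\partial_{\tau_j}\kappa_1=\kappa_1\partial_{\tau_j}\kappa_2$. By coprimality each $\kappa_i$ divides $\partial_{\tau_j}\kappa_i$. Since $\partial_{\tau_j}$ lowers the degree in the coordinates $z=S(x)$, we get $\partial_{\tau_j}\kappa_i=0$. Then (9) gives $\partial_{\tau_j}\kappa_0=0$ as well.

Next, $K^2=0$ implies
$$K(x+\lambda y)=K(x)(I+\lambda K(x))^{-1}=K(x).$$
The same coprimality argument gives $d\kappa_i(y)=0$ for $i=1,2$. Since $\pi_i(y)=0$, this also holds for $i=0$. The claim now follows from (8).

Let $\delta=\max(\deg\kappa_1,\deg\kappa_2)$. By (9), $2\delta\le6$. We rule out each value of $\delta$.

* **$\delta\le1$.** If $\delta=0$, then $\kappa_0$ is a nonzero linear form in $R$. If $\delta=1$, some $\kappa_i$ is such a form plus a constant. Both contradict lemma 3.2.

* **$\delta=3$.** Then $K$ has degree six, so $n=7$ and $M^6U\ne0$. Thus $M$ is a single Jordan block over $\mathbb C(x)$. Its left kernel is a line spanned by the rows of $M^6$, and this line does not annihilate $U$.

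  On the other hand, lemma 3.4 applied to a cubic $\kappa_i$ gives a form $C\neq0$ on $V/B$ with $C(Q,Q)=0$. The covector $w=C(Q,\cdot)$ is nonzero by lemma 2.1 i). It satisfies $wM=0$ and annihilates $U$, a contradiction.

* **$\delta=2$.** By lemma 3.4, $\kappa_i=S_{\ell_i}+c_i$ for $i=1,2$, with constants $c_i$ and covectors $\ell_i\in\Lambda$ that are not both zero. Also $\kappa_0=\Phi(\bar S)$ with $\deg\Phi\le2$.

  Suppose that $\ell_1,\ell_2$ are independent. Since $\bar S$ is onto, $\Phi$ vanishes where $\ell_1+c_1=\ell_2+c_2=0$. So $\kappa_0=m_1\kappa_1+m_2\kappa_2$, where $m_1,m_2\in R$ have degree at most two in $x$. Then
  $$\kappa_1(\pi_1-m_1)=-\kappa_2(\pi_2-m_2).$$
  Hence the quadratic polynomial $\kappa_2$ divides $\pi_1-m_1$, and the quotient is a constant. This puts $\pi_1$ in $R$, contrary to lemma 3.2.

  Suppose that $\ell_1,\ell_2$ are dependent. After a change of basis in $U$, we have $\ell_2=0$ and $\ell_1\neq0$. Then $\kappa_0$ is cubic, with leading form $\pi_1Q_{\ell_1}$. By lemma 3.4 this form equals $2C(x,Q)$, where $C\neq0$ and $C(Q,Q)=0$. This contradicts lemma 3.3. ∎

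We now return to general maps, over $\mathbb R$ or any other field of characteristic zero. A quadratic map $f$ with $\det Df=1$ factors as $f=T\circ S$, where $T(x)=f(0)+Df(0)x$ and $S$ is in standard form.

An automorphism over a ring is *tame* if it is a composition of invertible linear maps and maps that add to one coordinate a polynomial in the others. It is *stably tame* if its product with some identity map is tame. We use two published results.

* **(A)** An automorphism over a regular ring is stably tame if its reduction over the residue field of every prime ideal is stably tame (Berson, van den Essen and Wright [19, theorem 4.12]).
* **(B)** Over a field of characteristic zero and in at least three variables, the tame group is generated by the affine maps and $(x_1+x_2^2,x_2,x_3,\dots)$ (Derksen; see [18, theorem 5.2.1]).

Wang and Yan [20] apply (A) in a similar way to other maps with nilpotent Jacobian.

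**Theorem 4.2.** *Let $\mathbb F$ be a field of characteristic zero, and let $f=T\circ S$ be a quadratic map of $\mathbb F^n$ with $\det Df=1$. Suppose that $n\le7$. More generally, suppose that the matrices $M(x)$ are simultaneously block triangular in some basis, with diagonal blocks of size at most seven. Then:*

*i) There are linear coordinates in which $S$ has the form (2). In particular $S_1(x)=x_1$, and the $n$th iterate of $Q$ is zero.*

*ii) The map $f$ is stably tame. For some $m$,*
$$f\times\mathrm{id}_{\mathbb F^m}=T'\circ\sigma_1\circ\dots\circ\sigma_k,$$
*where $T'$ is affine and volume preserving, and each $\sigma_i$ is a shear (1).*

*Proof:* We first show that the components of $Q$ are linearly dependent when $1\le n\le7$. The coefficients of $Q$ generate a field that embeds in $\mathbb C$, and linear dependence is unaffected by field extension. So we may work over $\mathbb C$.

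Suppose that the components are independent, so that the squares span $V$. Let $W$ be a maximal proper invariant subspace. By symmetry, the class of $M(x)y$ in $V/W$ depends only on the classes of $x$ and $y$. The induced matrices are nilpotent, and they are not all zero because the squares span. We obtain an irreducible map on $V/W$, contrary to theorem 4.1.

Now let $V=\mathbb F^n$. The hypothesis provides invariant subspaces $V=W_0\supset W_1\supset\dots\supset0$ whose successive quotients have dimension between one and seven. Apply the previous paragraph to $V/W_1$. This gives a coordinate $x_1$ that vanishes on $W_1$ and satisfies $Q_{x_1}=0$. The hyperplane $V_1=\{x_1=0\}$ is invariant and contains $W_1$, so the restriction of $S$ to $V_1$ again satisfies the hypothesis.

By induction there are coordinates in which $Q_i$ vanishes on $\{x_1=\dots=x_{i-1}=0\}$. This is (2). Each application of $Q$ annihilates one more coordinate, so i) follows.

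We prove stable tameness by induction on $n$, for all fields of characteristic zero at once. The case $n=1$ is trivial. Write $S=(x_1,S')$, where $S'$ is an automorphism in $n-1$ variables over $\mathbb F[x_1]$. Let $c$ be the image of $x_1$ in a residue field of this ring, and let $e_1$ be the first basis vector. The reduction of $S'$ is
$$x'\mapsto c^2Q(e_1)+(I+cM(e_1))x'+Q(x').$$
It has degree at most two and Jacobian determinant one. Its standard form has matrices $(I+cM(e_1))^{-1}M(x')$, which preserve all the $W_i$ with $i\ge1$. So the reduction is stably tame by induction.

By (A), $S'$ is stably tame over $\mathbb F[x_1]$. Invertible matrices over this Euclidean ring are products of elementary matrices and constant diagonal matrices. Hence $S$ and $f$ are stably tame over $\mathbb F$.

By (B), some $f\times\mathrm{id}$ is a composition of affine maps and shears (1). It remains to move the affine factors to the left. If $\sigma$ is the shear with data $(P,v)$, then
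$$\sigma(Lx+b)=\sigma(b)+(I+vb^TP)L\,\sigma'(x),$$
where $\sigma'$ is the shear with data $(L^TPL,L^{-1}v)$. Repeated use of this identity gives the stated form. Finally, $T'$ preserves volume because $f$ and the shears do. ∎

The block hypothesis holds for every $n$ if $Q$ has at most seven linearly independent components, or if $Q$ depends on at most seven linear forms. In the first case $M$ acts as zero modulo the span of the squares. In the second it acts as zero on $\{y:M(y)=0\}$, which has codimension at most seven.

## 5 Conclusions

Every quadratic volume preserving map in at most seven variables is an affine map composed with a map of the form (2). In particular, it carries some family of parallel hyperplanes to another such family. The single shear found in [3] for maps of three-space with quadratic inverse is replaced, for an arbitrary inverse, by a finite product of shears in a larger space.

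In algebraic terms, theorem 4.2 i) says that every commutative Engel algebra of dimension at most seven over a field of characteristic zero is solvable. This removes the nil hypothesis from the characteristic zero case of [13].

The form (2) cannot be improved to a triangular one when $n\ge5$ [6], and it fails when $n\ge15$ [11]. Our argument does not decide dimensions eight to fourteen. In dimension eight, lemma 2.2 allows rank three, and the estimates of section 3 would be needed for one more component.

We have also not shown that the added variables in theorem 4.2 ii) are unnecessary. That would be Rusek's conjecture itself in dimensions six and seven.

## References

[1] M. Hénon, Numerical study of quadratic area-preserving mappings, *Quart. Appl. Math.* 27 (1969), 291–312.

[2] J. Moser, On quadratic symplectic mappings, *Math. Z.* 216 (1994), 417–430.

[3] H. E. Lomelí and J. D. Meiss, Quadratic volume preserving maps, arXiv:chao-dyn/9706001; *Nonlinearity* 11 (1998), 557–574.

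[4] K. E. Lenz, H. E. Lomelí and J. D. Meiss, Quadratic volume preserving maps: an extension of a result of Moser, *Regul. Chaotic Dyn.* 3 (1998), 122–131.

[5] J. E. Fornæss and H. Wu, Classification of degree 2 polynomial automorphisms of $\mathbb C^3$, *Publ. Mat.* 42 (1998), 195–210.

[6] G. H. Meisters and C. Olech, Strong nilpotence holds in dimensions up to five only, *Linear Multilinear Algebra* 30 (1991), 231–255.

[7] M. de Bondt, *Homogeneous Keller maps*, Ph.D. thesis, Radboud University, Nijmegen, 2009.

[8] X. Sun, Classification of quadratic homogeneous automorphisms in dimension five, *Comm. Algebra* 42 (2014), 2821–2840.

[9] K. Rusek, *Polynomial automorphisms*, preprint 456, Institute of Mathematics, Polish Academy of Sciences, 1989.

[10] M. de Bondt, Quadratic homogeneous polynomial maps $H$ and Keller maps $x+H$ with $3\le\operatorname{rk}JH\le4$, arXiv:1711.00904.

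[11] A. Naurazbekova and U. Umirbaev, Quadratic homogeneous dependence problem and simple commutative Engel algebras, arXiv:2612.39823.

[12] U. Umirbaev, Polarization algebras and their relations, *J. Commut. Algebra* 11 (2019), 433–451.

[13] J. C. Gutiérrez Fernández, On commutative nilalgebras of low dimension, *Algebra Discrete Math.* 9 (2010), 16–30.

[14] E. O. Quintero Vanegas and J. C. Gutiérrez Fernández, Power associative nilalgebras of dimension 9, *J. Algebra* 495 (2018), 233–263.

[15] S. S.-S. Wang, A Jacobian criterion for separability, *J. Algebra* 65 (1980), 453–494.

[16] D. Eisenbud and J. Harris, Vector spaces of matrices of low rank, *Adv. Math.* 70 (1988), 135–155.

[17] S. Kuroda, A generalization of the Shestakov–Umirbaev inequality, *J. Math. Soc. Japan* 60 (2008), 495–510.

[18] A. van den Essen, *Polynomial Automorphisms and the Jacobian Conjecture*, Progress in Mathematics 190, Birkhäuser, 2000.

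[19] J. Berson, A. van den Essen and D. Wright, Stable tameness of two-dimensional polynomial automorphisms over a regular ring, *Adv. Math.* 230 (2012), 2176–2197; arXiv:0707.3151.

[20] J. Wang and D. Yan, Nilpotent Jacobian maps in dimension three and stable tameness in block extensions, arXiv:2609.16580.
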